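# Separation of Conjugacy Classes by Eigenvalues in Rank Four, Five and Six

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an element of a free group with primitive homology class is determined up to conjugacy by its eigenvalues under all representations into $SL_5(\mathbb C)$. Rank four suffices for an element whose $SL_2$ trace function, shifted by $2$ or $-2$, is irreducible. Rank six suffices for a non-power unless its trace function is a polynomial of composite degree in another function. The proof recovers from the eigenvalues a pairing between the eigenlines of rank-two representations, and then reads the word off this pairing.

## 1. Introduction

Let $F$ be a free group of finite rank $r\ge2$. Call $w,u\in F$ *$n$-isospectral* if $\rho(w)$ and $\rho(u)$ have the same characteristic polynomial for every $\rho:F\to SL_n(\mathbb C)$. Conjugate elements are isospectral, and Horowitz [Ho] showed that the converse fails for $n=2$. We study the converse in a small fixed rank, independent of the length of the words. The only representations we use are small deformations of direct sums of representations of rank at most two.

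**Main result.** Let $\tau_w(\alpha)=\operatorname{tr}\alpha(w)$ be the trace function of $w\neq1$ on $\operatorname{Hom}(F,SL_2(\mathbb C))$. Let $e(w)$ be the largest degree of a one-variable polynomial $p$ such that $\tau_w=p(h)$ for a regular function $h$. Write $w=g^k$ with $k\geq1$ and $g$ not a proper power. Theorem 3.1 states that every element $n$-isospectral to $w$ is conjugate to $w$ in each of the following cases.

| $n$ | Hypothesis on $w$ |
|---|---|
| $4$ | $\tau_w-2$ or $\tau_w+2$ is irreducible |
| $5$ | $w\notin[F,F]$ and $e(g)=1$ |
| $6$ | $e(g)$ is not a composite number |

Nothing is assumed about the second element, and inverse letters are allowed. Rank five covers every element whose exponent sums are coprime. The hypotheses also allow arbitrary common divisors among the letter counts. For instance, a word in $F(a,b)$ has $e=1$ as soon as, for some $m$, exactly one of its syllables is $a^{\pm m}$ (Lemma 2.4).

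**Context: trace equivalence and isospectral products.** Coincidences of $SL_2$ traces are studied in [Ho, GR, An]. Lawton, Louder and McReynolds [LLM] record the question of whether such coincidences exist for $n\ge3$, and it appears again in [Ka, Problem 10.9]. They separate any given conjugacy class from all others by a representation whose rank depends on the class. Bochi and Laskawiec [BL] consider isospectrality of positive words and note that no nontrivial pair is known in size at least three. Linear relations among traces exist in every rank [DK].

Helton, Klep and Volčič [HKV] show that an irreducible linear pencil is determined by its determinants on sufficiently large matrices. Our theorem is a statement of this kind for words, with a fixed size. Decompositions $\tau_w=p(h)$ were studied by Bandman and Kunyavskii [BK]. The device of fixing normalisations of vectors by cyclic triple products goes back to Bargmann [Ba].

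**Outlook.** The theorem falls short of a full answer in three ways. It does not reach $n=3$. It uses all the eigenvalues, whereas the question in [LLM] concerns the trace alone. And in rank six it leaves out the words for which $e(g)$ is composite. We know no non-power $g$ with this property, but we cannot exclude one. That hypothesis is used only to show that the linking relation of §2.5 is transitive.

**Content.** Section 2 concerns a single word. Its main points are the independence of the eigenvectors along the word (Proposition 2.7) and the overlap pairing. Section 3 proves Theorem 3.1. Proposition 3.2 shows that the overlap determines the word, and Proposition 3.3 shows that the eigenvalues determine cyclic products of overlaps.

## 2. Words and Their Eigenlines

Fix a basis $A$ of $F$. A *letter* is an element of $A\cup A^{-1}$. Put
$$X=\operatorname{Hom}(F,SL_2(\mathbb C))=SL_2(\mathbb C)^r .$$
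This is a smooth rational variety defined over $\mathbb Q$. The ring $\mathbb C[X]$ is factorial and its units are constant. Throughout, $w=w_1\cdots w_N$ is a cyclically reduced word with $N\geq1$.

### 2.1. Isospectral Words

**Lemma 2.1.** *If $w,u$ are $n$-isospectral with $n\ge3$, then $\rho(w)$ and $\rho(u)$ have the same characteristic polynomial for every $\rho:F\to GL_m(\mathbb C)$ with $m\le n$.*

*Proof.* For a character $\chi$ of $F$, consider $\operatorname{diag}(\chi,\dots,\chi,\chi^{1-n})$. Comparing the eigenvalues of multiplicity greater than $n/2$ gives $\chi(w)=\chi(u)$. Since $F$ is free, every representation into $GL_n$ is a character times a representation into $SL_n$. For $m<n$, add trivial summands. ∎

**Pencils.** Let $E$ be a nonzero nilpotent $2\times2$ matrix, with image $\ell$. Choose $P_x,Q_x\in SL_2(\mathbb C)$ for $x\in A$ so that the $2r$ lines $P_x\ell$ and $Q_x^{-1}\ell$ are distinct. We call the family
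$$\alpha_s(x)=P_x(1+sE)Q_x,\qquad s\in\mathbb C,$$
a *pencil*. The points $\alpha_0$ of all pencils are dense in $X$.

**Lemma 2.2 (degrees).** *If $y$ is a reduced word of length $L$, then $\alpha_s(y)$ has degree exactly $L$ in $s$. If $y$ is cyclically reduced, so does $\operatorname{tr}\alpha_s(y)$.*

*Proof.* The coefficient of $s$ in $\alpha_s(x)$ has image $P_x\ell$ and kernel $Q_x^{-1}\ell$. For $x^{-1}$ these two lines are exchanged. So the kernel attached to one letter equals the image attached to another only when the letters are mutually inverse. Hence the product of these rank-one matrices along a reduced word is nonzero. Along a cyclically reduced word its trace is nonzero. ∎

In particular, cyclically reduced words with the same trace function have the same length.

### 2.2. Level Sets of the Trace

For $\lambda\in\mathbb C^\times$ put
$$Z=Z(\lambda)=\{\alpha\in X:\ \tau_w(\alpha)=\lambda+\lambda^{-1}\}.$$

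**Proposition 2.3 (generic level sets).** *Let $\lambda$ be transcendental and let $e=e(w)$.*

1. *The differential $d\tau_w$ vanishes nowhere on $Z$. In particular, $\tau_w-\lambda-\lambda^{-1}$ is squarefree.*
2. *The set $Z$ is a disjoint union of $e$ irreducible components.*
3. *The components can be numbered $Z_j$, $j\in\mathbb Z/e$, so that every permutation $j\mapsto aj+b$, with $a$ a unit, is induced by a field automorphism of $\mathbb C$ fixing $\lambda$.*

*Proof.* The function $\tau_w$ is nonconstant and defined over $\mathbb Q$, so its critical values are algebraic. This gives (1).

Let $K$ be the algebraic closure of $\mathbb Q(\tau_w)$ in $\mathbb Q(X)$, and let $B$ be the integral closure of $\mathbb Q[\tau_w]$ in $K$. By normality $B\subset\mathbb Q[X]$. The smooth affine curve $\operatorname{Spec}B$ is dominated by $X$, so it is geometrically connected and of genus zero. It has only one geometric point at infinity, because $\mathbb C[X]$ has no nonconstant units. Hence $B=\mathbb Q[h]$ and $\tau_w=p(h)$ with $p\in\mathbb Q[T]$.

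Since $K=\mathbb Q(h)$ is algebraically closed in $\mathbb Q(X)$, the fibre of $h$ over any transcendental number is irreducible. So the components of $Z$ are the fibres of $h$ over the $\deg p$ distinct roots of $p(T)=\lambda+\lambda^{-1}$. Any other decomposition $\tau_w=q(h')$ splits a general level set into $\deg q$ disjoint closed pieces, so $\deg q\le\deg p$. Thus $\deg p=e$, which gives (2).

Let $p_e$ be the leading coefficient of $p$. Embed $\mathbb Q(\lambda)$ in $\mathbb Q((\theta^{-1}))$ by $\lambda=p_e\theta^e$. By Hensel's lemma, the equation $p(T)=\lambda+\lambda^{-1}$ has a solution $T(\theta)=\theta+O(1)$ in this field. If $\zeta$ is a primitive $e$-th root of unity, its roots are the series $T(\zeta^j\theta)$. The automorphism $\zeta\mapsto\zeta^a$, $\theta\mapsto\zeta^b\theta$ of $\mathbb Q(\zeta)((\theta^{-1}))$ fixes $\lambda$ and permutes the roots by $j\mapsto aj+b$. So these permutations lie in the Galois group of the equation over $\mathbb Q(\lambda)$, and they extend to automorphisms of $\mathbb C$. ∎

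**Lemma 2.4 (divisibility).**

1. *The number $e(w)$ divides $N$ and every exponent sum of $w$.*
2. *Let $F=F(a,b)$ and $w=a^{m_1}b^{n_1}\cdots a^{m_s}b^{n_s}$, with nonzero exponents. For every $m\ge1$, the number $e(w)$ divides $\#\{i:|m_i|=m\}$ and $\#\{i:|n_i|=m\}$.*

*Proof.* Write $\tau_w=p(h)$ with $\deg p=e$. Restricting to a pencil gives $e\mid N$. Next send one generator to $\operatorname{diag}(t,t^{-1})$ and the others to $1$. Then $\tau_w=t^d+t^{-d}$, where $d$ is the exponent sum of that generator, while $h$ becomes a Laurent polynomial. So $e\mid d$.

For (2), recall that the conjugation invariants in $\mathbb C[X]$ form the polynomial ring in $\mathsf x=\tau_a$, $\mathsf y=\tau_b$, $\mathsf z=\tau_{ab}$. The function $h$ is invariant, since it is algebraic over $\mathbb C(\tau_w)$ and $SL_2$ is connected. We use the following formula of Horowitz [Ho], for which see also [Ka]. The polynomial $\tau_w$ has degree $s$ in $\mathsf z$, with leading coefficient
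$$\pm\prod_iE_{|m_i|}(\mathsf x)E_{|n_i|}(\mathsf y),\qquad E_m(t+t^{-1})=\frac{t^m-t^{-m}}{t-t^{-1}} .$$
It follows that $e\mid s$ and that this coefficient is an $e$-th power in $\mathbb C[\mathsf x,\mathsf y]$.

For $m\ge2$, the factor $\mathsf x-2\cos(\pi/m)$ occurs in it with multiplicity $\#\{i:m\mid m_i\}$. So $e$ divides $\#\{i:m\mid m_i\}$ for all $m\ge1$. Descending induction on $m$ gives the claim for the $m_i$. The $n_i$ are treated in the same way. ∎

### 2.3. Eigenvectors along a Word

**Definition 2.5 (framing).** Let $\alpha$ be a representation of $F$ of any rank such that $\lambda-\alpha(w)$ has a one-dimensional kernel. A *$w$-framing* of $\alpha$ at level $\lambda$ consists of a column vector $v$ and a row vector $\xi$ with
$$v\xi=\operatorname{adj}\big(\lambda-\alpha(w)\big).$$

The adjugate of a $1\times1$ matrix is $1$. Framings exist and are unique up to $(v,\xi)\mapsto(\gamma v,\gamma^{-1}\xi)$. The vectors $v$ and $\xi$ are right and left eigenvectors for $\lambda$. We transport them along the word:
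$$v_k=\alpha(w_{k+1}\cdots w_N)\,v,\qquad \xi_k=\xi\,\alpha(w_1\cdots w_k),\qquad 0\le k\le N .$$
Then $v_0=\lambda v_N$ and $\xi_N=\lambda\xi_0$.

**Lemma 2.6.** *If $D\in\mathbb C[F]$ satisfies $\det\alpha(D)=0$ for all $\alpha\in X$, then $\alpha(D)=0$ for all $\alpha\in X$.*

*Proof.* We use Amitsur's theorem [Fo]: generic matrices generate a domain, whose ring of central fractions is a division algebra containing the traces of its elements.

Put $\alpha_t(x)=\exp(tY_x)$, where the $Y_x$ are the traceless parts of generic $2\times2$ matrices. Expand $\alpha_t(D)=\sum_jt^jD_j$. Each $D_j$ lies in the division algebra. Suppose $\alpha(D)$ is not identically zero on $X$. Since the exponential is a local isomorphism, some $D_j$ is nonzero. The first nonzero $D_j$ is invertible, so $\det\alpha_t(D)\ne0$. ∎

**Proposition 2.7 (independence).** *Suppose $\tau_w-\lambda-\lambda^{-1}$ is squarefree. Let $\mathcal Y$ be a family of $w$-framed points of $Z$ whose image is Zariski dense in $Z$. Then $v_1,\dots,v_N$ are linearly independent as vector-valued functions on $\mathcal Y$. So are $\xi_1,\dots,\xi_N$.*

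*Proof.* Suppose $\sum_k\psi_kv_k=0$, and put $D=\sum_{k=1}^N\psi_k\,w_{k+1}\cdots w_N$. Then $\alpha(D)v=0$ on $\mathcal Y$. So the regular function $\det\alpha(D)$ vanishes on $Z$, and is therefore divisible by $\tau_w-\lambda-\lambda^{-1}$. On the other hand,
$$\det\alpha(D)=\sum_k\psi_k^2+\sum_{1\le k<l\le N}\psi_k\psi_l\operatorname{tr}\alpha(w_{k+1}\cdots w_l).$$
On a pencil this has degree at most $N-1$, while $\tau_w$ has degree $N$. So $\det\alpha(D)$ vanishes on every pencil, hence on $X$.

By Lemma 2.6, $\alpha(D)=0$ identically. The words occurring in $D$ have distinct lengths, so Lemma 2.2 gives $\psi=0$. For the $\xi_k$, use prefixes in place of suffixes. ∎

### 2.4. The Overlap

**The cycle of a word.** Let $C_w$ be the cycle with vertex set $\mathbb Z/N$ whose edge from $k-1$ to $k$ reads $w_k$. In the opposite direction this edge reads $w_k^{-1}$.

For a letter $y$, let $I_y(w)$ be the set of vertices from which $y$ can be read. Thus $k\in I_y(w)$ if either $w_{k+1}=y$ or $w_k=y^{-1}$. These cases exclude each other because $w$ is cyclically reduced. Put $\sigma_y(k)=1$ in the first case and $\sigma_y(k)=-1$ in the second, and write $k\cdot y=k+\sigma_y(k)$.

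The map $k\mapsto k\cdot y$ is a bijection $I_y(w)\to I_{y^{-1}}(w)$. Representing vertices by $1,\dots,N$, we have
$$\alpha(y)^{-1}v_k=\lambda^{\epsilon}\,v_{k\cdot y}\qquad\text{for }k\in I_y(w),\tag{1}$$
where $\epsilon\in\{0,\pm1\}$ does not depend on $\alpha$.

**Definition 2.8 (overlap).** Let $\alpha,\beta$ be $w$-framed at the same level. Their *overlap* is the tuple $m^w(\alpha,\beta)=\big(m_x^w(\alpha,\beta)\big)_{x\in A}$, where
$$m^w_x(\alpha,\beta)=\sum_{k\in I_x(w)}\sigma_x(k)\,v_k(\beta)\,\xi_k(\alpha).$$

**First variation.** The overlap is a contraction of the Fox derivative of $w$. Let $\rho=\alpha_1\oplus\dots\oplus\alpha_l$ be a sum of $w$-framed representations. Deform it by
$$\rho_\varepsilon(x)=(1+\varepsilon c_x)\rho(x),\qquad x\in A,$$
and write $\rho_\varepsilon(w)=W+\varepsilon W'+O(\varepsilon^2)$. A letter $w_{k+1}=x$ contributes an insertion of $c_x$ at the vertex $k$. A letter $w_k=x^{-1}$ contributes an insertion of $-c_x$ at the vertex $k$. With superscripts denoting blocks, this gives
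$$\xi(\alpha_i)\,(W')^{ij}\,v(\alpha_j)=\sum_{x\in A}\operatorname{tr}\big(c_x^{ij}\,m^w_x(\alpha_i,\alpha_j)\big).\tag{2}$$

For a single summand, the derivative of $\det(\lambda-\rho_\varepsilon(w))$ at $\varepsilon=0$ is $-\xi W'v$. On $X$ we have $\det(\lambda-\alpha(w))=\lambda^2-\lambda\tau_w(\alpha)+1$. Hence, for $\alpha\in Z$,
$$d\tau_w(\alpha)\ne0\quad\Longrightarrow\quad m^w(\alpha,\alpha)\ne0.\tag{3}$$

### 2.5. Linked Components

In this subsection $\lambda$ is transcendental, so every point of $Z$ can be framed. The condition $m^w(\alpha,\beta)\ne0$ does not depend on the framings. It is Zariski open on $Z\times Z$, because framings can be chosen regularly near every point.

Say that $Z_i$ is *$w$-linked* to $Z_j$ if $m^w$ is not identically zero on $Z_i\times Z_j$. In that case $m^w$ is nonzero on a dense open subset of this irreducible variety.

**Proposition 2.9.** *Write $w=g^k$ with $k\geq1$.*

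1. *Linking is reflexive and symmetric.*
2. *If $e(g)$ is not composite, linking is an equivalence relation.*
3. *If $e(g)=1$, the components of $Z$ are the sets $\{\tau_g=\mu+\mu^{-1}\}$ with $\mu^k=\lambda$, and distinct components are not linked.*

*Proof.* Reflexivity follows from (3) and Proposition 2.3(1). Automorphisms of $\mathbb C$ fixing $\lambda$ preserve linking, so linking is invariant under the affine group of $\mathbb Z/e(w)$. The map $t\mapsto i+j-t$ exchanges $i$ and $j$, which gives symmetry.

If $e(w)$ is prime, the affine group is doubly transitive. Then either all pairs of distinct components are linked or none are. Together with the trivial case $e(w)=1$, this proves (2) for $k=1$.

For general $k$, the set $Z$ is the disjoint union of the level sets $Z^\mu=\{\tau_g=\mu+\mu^{-1}\}$ with $\mu^k=\lambda$. Let $\alpha\in Z^\mu$ and $\beta\in Z^\nu$. Their $\lambda$-eigenvectors for $w$ are eigenvectors for $g$, with eigenvalues $\mu$ and $\nu$. Grouping the terms of $m^w(\alpha,\beta)$ according to the $k$ copies of $g$ produces the common factor
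$$\sum_{j=0}^{k-1}\mu^j\nu^{k-1-j}.$$
This vanishes if $\mu\ne\nu$. If $\mu=\nu$, then $m^w(\alpha,\beta)$ is a nonzero multiple of $m^g(\alpha,\beta)$ at level $\mu$. So $w$-linking on $Z$ is the disjoint union of the $g$-linking relations on the sets $Z^\mu$. Each $\mu$ is transcendental, and (2) and (3) follow. ∎

## 3. Reconstruction

We now compare two words. Isospectrality and conjugacy are unaffected by conjugation, so we take both to be cyclically reduced.

**Theorem 3.1 (separation by eigenvalues).** *Let $w=g^k$ be a nontrivial element of $F$, with $k\geq1$ and $g$ not a proper power. Let $u\in F$ be $n$-isospectral to $w$. Then $u$ is conjugate to $w$ in each of the following cases.*

1. *$n\ge4$, and $\tau_w-2$ or $\tau_w+2$ is irreducible in $\mathbb C[X]$.*
2. *$n\ge5$, $w\notin[F,F]$, and $e(g)=1$.*
3. *$n\ge6$, and $e(g)$ is not a composite number.*

For the rest of the proof, $w$ and $u$ are $n$-isospectral with $n\geq4$. By Lemmas 2.1 and 2.2 we have $\tau_u=\tau_w$, and $u$ has length $N$. So the two words have the same level sets. We write $v'_k,\xi'_k$ for the vectors obtained from a $u$-framing.

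### 3.1. The Overlap Determines the Word

**Proposition 3.2.** *Suppose $\tau_w-\lambda-\lambda^{-1}$ is squarefree. Let $\mathcal Y$ be a family of points of $Z$ with Zariski dense image, each carrying a $w$-framing and a $u$-framing. Suppose there is a constant $\kappa$ with*
$$m^w(\alpha,\beta)=\kappa\,m^u(\alpha,\beta)\qquad\text{for all }\alpha,\beta\in\mathcal Y .$$
*Then $u$ is conjugate to $w$.*

*Proof.* Let $\mathcal F$ be the space of functions $\mathcal Y\to\mathbb C^2$. The group $F$ acts on it by $(yf)(\alpha)=\alpha(y)f(\alpha)$. For a letter $y$, define subspaces of $\mathcal F$ by
$$T_y=\operatorname{span}\{v_k:k\in I_y(w)\},\qquad T'_y=\operatorname{span}\{v'_j:j\in I_y(u)\}.$$
For $x\in A$, the hypothesis is an equality of tensors:
$$\sum_{k\in I_x(w)}\pm\,v_k\otimes\xi_k=\kappa\sum_{j\in I_x(u)}\pm\,v'_j\otimes\xi'_j .$$
The $\xi_k$ are independent by Proposition 2.7. Contracting with dual functionals gives $T_x\subset T'_x$. By (1) we have $T_{x^{-1}}=x^{-1}T_x$ and $T'_{x^{-1}}=x^{-1}T'_x$. So
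$$T_y\subset T'_y\qquad\text{for every letter }y.\tag{4}$$

In particular, the $N$ independent functions $v_k$ lie in the span of the $N$ functions $v'_j$. So the $v'_j$ are independent too. For $0\le k\le N$, let $S_k$ be the support of $v_k$ in the basis $(v'_j)$. This is a nonempty set of vertices of $C_u$.

For $k<N$ we have $v_k\in T_{w_{k+1}}$, so (4) gives $S_k\subset I_{w_{k+1}}(u)$. Also $v_{k+1}=w_{k+1}^{-1}v_k$, so formula (1) for $u$ gives $S_{k+1}=S_k\cdot w_{k+1}$. Thus the whole word $w$ can be read along a path in $C_u$, starting at any vertex of $S_0$.

This path does not backtrack, because $w$ is reduced. It has length $N$, so it goes once around $C_u$. Hence $w$ is conjugate to $u$ or to $u^{-1}$.

In the second case, Lemma 2.1 gives $\operatorname{tr}\rho(w)=\operatorname{tr}\rho(w)^{-1}$ for every $\rho:F\to SL_3(\mathbb C)$. By Borel's theorem [Bo], a nontrivial word defines a dominant map $G^r\to G$ for every connected semisimple group $G$. So $\operatorname{tr}M=\operatorname{tr}M^{-1}$ for all $M\in SL_3(\mathbb C)$, which is false. ∎

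### 3.2. Cyclic Products of Overlaps

A single overlap depends on the framings. A cyclic product of overlaps does not, and it is visible in the eigenvalues.

**Proposition 3.3.** *Let $l\ge2$, and let $\alpha_i$, $i\in\mathbb Z/l$, be representations of total rank at most $n$. Suppose each carries a $w$-framing and a $u$-framing at the same level $\lambda$. Then*
$$\bigotimes_{i\in\mathbb Z/l}m^w(\alpha_i,\alpha_{i+1})=\bigotimes_{i\in\mathbb Z/l}m^u(\alpha_i,\alpha_{i+1}).$$

*Proof.* Deform $\rho=\bigoplus_i\alpha_i$ as in §2.4. We claim that
$$\det\big(\lambda-\rho_\varepsilon(w)\big)=(-\varepsilon)^l\det\Big(\xi(\alpha_i)(W')^{ij}v(\alpha_j)\Big)_{i,j}+O(\varepsilon^{l+1}).\tag{5}$$
The determinant on the right does not depend on the framings, so we may choose them. Write
$$\lambda-\alpha_i(w)=G_i\operatorname{diag}(0,1,\dots,1)H_i$$
with $G_i,H_i$ invertible. Then $v=H_i^{-1}e_1$ and $\xi=\det(G_iH_i)\,e_1^{T}G_i^{-1}$ form a framing.

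Multiply $\lambda-\rho_\varepsilon(w)$ by $\bigoplus G_i^{-1}$ on the left and by $\bigoplus H_i^{-1}$ on the right. At $\varepsilon=0$ the result is diagonal, with $l$ entries equal to zero and the rest equal to one. Up to $O(\varepsilon^{l+1})$, its determinant is the principal minor at the $l$ zero positions. This proves (5).

Now let only the blocks $c_x^{i,i+1}$ be nonzero. By (2), the coefficient of $\varepsilon^l$ in (5) is
$$-\prod_{i\in\mathbb Z/l}\ \sum_{x\in A}\operatorname{tr}\big(c_x^{i,i+1}\,m_x^w(\alpha_i,\alpha_{i+1})\big).$$
By Lemma 2.1 it equals the same expression for $u$. The blocks $c_x^{i,i+1}$ are independent variables, so the two tensors are equal. ∎

**Corollary 3.4.** *For transcendental $\lambda$, two components of $Z$ are $w$-linked if and only if they are $u$-linked.*

*Proof.* Suppose $Z_i$ and $Z_j$ are $w$-linked. By symmetry of linking, $m^w(\alpha,\beta)\otimes m^w(\beta,\alpha)$ is nonzero at a general point of $Z_i\times Z_j$. Proposition 3.3 with $l=2$ then gives $m^u(\alpha,\beta)\ne0$. The converse is the same argument for $u$. ∎

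### 3.3. Rank Five and Rank Six

Fix a transcendental $\lambda$. In cases (2) and (3) of the theorem, linking is an equivalence relation by Proposition 2.9. By a *block* we mean the union of the components in one equivalence class.

Call a representation $\omega$ a *reference* for a block $Z'$ if:

- it has rank at most $n-4$;
- it admits a $w$-framing and a $u$-framing at level $\lambda$;
- both $m^w(\omega,\beta)$ and $m^w(\beta,\omega)$ are nonzero for all $\beta$ in a dense subset of $Z'$.

**Lemma 3.5.** *If every block has a reference, then $u$ is conjugate to $w$.*

*Proof.* Fix framings of the references, and let $\mathcal Y$ be the union of the corresponding dense subsets. Take $\beta\in\mathcal Y$, with reference $\omega$, and give it any two framings. By Proposition 3.3,
$$m^w(\omega,\beta)\otimes m^w(\beta,\omega)=m^u(\omega,\beta)\otimes m^u(\beta,\omega),$$
and the left side is nonzero. So there is $\gamma\ne0$ with
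$$m^w(\omega,\beta)=\gamma\, m^u(\omega,\beta),\qquad m^w(\beta,\omega)=\gamma^{-1}m^u(\beta,\omega).$$
Replace the $u$-framing $(v',\xi')$ of $\beta$ by $(\gamma v',\gamma^{-1}\xi')$. After doing this for every $\beta\in\mathcal Y$, we have
$$m^w(\omega,\beta)=m^u(\omega,\beta)\ne0,\qquad m^w(\beta,\omega)=m^u(\beta,\omega)\ne0.\tag{6}$$

Let $\alpha,\beta\in\mathcal Y$ lie in the same block. The triple $(\omega,\alpha,\beta)$ has total rank at most $n$. Apply Proposition 3.3 to it and cancel the two outer factors using (6). This gives $m^w(\alpha,\beta)=m^u(\alpha,\beta)$.

If $\alpha,\beta$ lie in different blocks, both overlaps vanish by Corollary 3.4. So Proposition 3.2 applies with $\kappa=1$. ∎

*Proof of Theorem 3.1(3).* Choose a component $Z_i$ in a given block. For each component $Z_j$ of that block, $m^w(\omega,\beta)$ and $m^w(\beta,\omega)$ are both nonzero on a dense open subset of $Z_i\times Z_j$. There are finitely many $j$, so a general $\omega\in Z_i$ is a reference of rank two. Apply Lemma 3.5. ∎

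*Proof of Theorem 3.1(2).* By Proposition 2.9(3), the blocks are the irreducible sets $Z^\mu=\{\tau_g=\mu+\mu^{-1}\}$ with $\mu^k=\lambda$. Since $g\notin[F,F]$, there is a character $\chi$ with $\chi(g)=\mu$. Then $\chi(w)=\chi(u)=\lambda$, and we frame $\chi$ by $v=\xi=1$.

The representation $\beta=\chi\oplus\chi^{-1}$ lies in $Z^\mu$, and its framing vectors belong to the first summand. If $d_x$ is the exponent sum of $x$ in $w$, then
$$m_x^w(\chi,\beta)=\lambda\,d_x\,v(\beta),\qquad m_x^w(\beta,\chi)=\lambda\,d_x\,\xi(\beta).$$
Some $d_x$ is nonzero, so both overlaps are nonzero at this point. They are therefore nonzero on a dense open subset of the irreducible set $Z^\mu$. Thus $\chi$ is a reference of rank one, and Lemma 3.5 applies. ∎

### 3.4. Rank Four

In rank four there is no room for a reference. We work instead at a level $\lambda=\pm1$, where left and right eigenvectors are identified by the symplectic form.

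*Proof of Theorem 3.1(1).* Choose $\lambda=\pm1$ so that $\tau_w-2\lambda$ is irreducible. Then $Z$ is irreducible.

The matrix $\alpha(w)$ is not identically $\lambda$ on $Z$. Otherwise every entry of $\alpha(w)-\lambda$ would be divisible by $\tau_w-2\lambda$, and so
$$\det(\alpha(w)-\lambda)=-\lambda(\tau_w-2\lambda)$$
would be divisible by the square of $\tau_w-2\lambda$. The same holds for $u$. Let $Z^\circ\subset Z$ be the dense open set on which neither $\alpha(w)$ nor $\alpha(u)$ is scalar.

Put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $\alpha\in Z^\circ$, the matrix $\operatorname{adj}(\lambda-\alpha(w))=\alpha(w)-\lambda$ is nonzero and nilpotent. It therefore equals $vv^TJ$ for a vector $v$ that is unique up to sign. We use the framing $(v,v^TJ)$, and likewise $(v',v'^TJ)$ for $u$.

The triples $(\alpha,v,v')$ form a finite étale cover of $Z^\circ$. Let $\mathcal Y$ be an irreducible component of this cover. It maps onto $Z^\circ$.

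Since $SL_2$ preserves $J$, we have $\xi_k=\lambda\,v_k^TJ$ for all $k$. Consequently
$$m_x^w(\beta,\alpha)=\big(m_x^w(\alpha,\beta)J^{-1}\big)^TJ ,$$
and the same formula holds for $u$. So Proposition 3.3 with $l=2$ becomes
$$m^w(\alpha,\beta)\otimes m^w(\alpha,\beta)=m^u(\alpha,\beta)\otimes m^u(\alpha,\beta).$$
Hence $m^w=\pm m^u$ at every point of $\mathcal Y\times\mathcal Y$. Each sign defines a closed subset, and $\mathcal Y\times\mathcal Y$ is irreducible, so one sign works everywhere. Proposition 3.2 applies with $\kappa=\pm1$. ∎

### 3.5. Consequences

**Corollary 3.6.** *Let $\rho:F\to SL_5(\mathbb C)$ lie outside a suitable countable union of proper subvarieties of $SL_5(\mathbb C)^r$. If $w$ has primitive class in $H_1(F,\mathbb Z)$ and $\rho(u)$ has the same characteristic polynomial as $\rho(w)$, then $u$ is conjugate to $w$.*

*Proof.* Such a $w$ is not a proper power, and $e(w)=1$ by Lemma 2.4(1). By Theorem 3.1(2), each $u$ not conjugate to $w$ has the same characteristic polynomial as $w$ only on a proper subvariety. There are countably many pairs $(w,u)$. ∎

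**Corollary 3.7.** *Let $w=a^{m_1}b^{n_1}\cdots a^{m_s}b^{n_s}\in F(a,b)$, with nonzero exponents. Suppose some value occurs exactly once among the $|m_i|$, or exactly once among the $|n_i|$. Then every element that is $6$-isospectral to $w$ is conjugate to $w$. If $w\notin[F,F]$, the same holds with $5$ in place of $6$.*

*Proof.* The word $w$ is not a proper power, and $e(w)=1$ by Lemma 2.4(2). ∎

**Example 3.8.** The word $w=a^2b^2ab$ is $2$-isospectral to its reverse but not conjugate to it. The Cayley–Hamilton identity gives
$$\tau_w+2=\mathsf{xy}\,\mathsf z^2-(\mathsf x^2+\mathsf y^2-1)\,\mathsf z+2 .$$
The discriminant in $\mathsf z$ restricts on the line $\mathsf y=\mathsf x$ to $4\mathsf x^4-12\mathsf x^2+1$, which has four distinct roots. So the discriminant is not a square, and $\tau_w+2$ is irreducible in $\mathbb C[\mathsf x,\mathsf y,\mathsf z]$.

It remains irreducible in $\mathbb C[X]$. Indeed, $SL_2$ is connected and has no nontrivial characters, so every factor of an invariant function is invariant. By Theorem 3.1(1), the only elements $4$-isospectral to $w$ are its conjugates.
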